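# The classification of algebras with irreducible module varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional algebras whose module varieties are irreducible for every dimension vector. This proves the conjecture of Bobiński and Schröer in every characteristic. We also study the weaker condition that the number of irreducible components is bounded independently of the dimension vector. This condition forces the algebra to be 1-Iwanaga–Gorenstein. For tensor algebras of two-sided free bimodules over truncated polynomial rings, both conditions are decided by the spectral radius ρ of one integer matrix: irreducibility means ρ ≤ 1, and boundedness means ρ < 2.

## 1. Introduction

Let $k$ be an algebraically closed field. Algebras and modules are finite-dimensional. We write $D$ for the $k$-dual, $\hom=\dim\operatorname{Hom}$, and $\Lambda_m=k[t]/(t^m)$.

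Let $A=kQ/I$ be a basic algebra, with $I$ admissible. Let $\operatorname{rep}(A,\mathbf d)$ be the variety of $A$-modules of dimension vector $\mathbf d$, and put $|\mathbf d|=\sum d_i$. The algebra is **geometrically irreducible** if all these varieties are irreducible. We call it **bounded** if their numbers of irreducible components are bounded independently of $\mathbf d$. By [Bon], the restriction to basic algebras loses nothing.

### Previous results

Bongartz [Bon] proved that all module varieties of $A$ are smooth if and only if $A$ is hereditary. Bobiński and Schröer [BS1] posed the corresponding problem for irreducibility. They conjectured that every geometrically irreducible algebra is a *gluing* of algebras with at most two simple modules. This means that, in a suitable presentation, the arrows can be partitioned into subquivers with at most two vertices, so that each defining relation lies in one subquiver.

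The following was known.

* A geometrically irreducible algebra is Iwanaga–Gorenstein, every oriented cycle in its quiver is a power of a loop, and it is hereditary if there are no loops [BS1].
* The conjecture holds if $Q$ has no *shortcuts*, that is, no non-loop arrow parallel to a path of two or more non-loop arrows [BS2].
* The two-vertex case is settled. The candidates were found in [BS2], and their geometric irreducibility was proved by Bobiński [B] and by Bobiński and Zwara [BZ].

### New results

Take a finite quiver $\Gamma$ without oriented cycles, an integer $m_i\ge1$ for each vertex, and a set $\mathcal M$ of arrows, **no two of which have a common endpoint**. Assume that $m_i=m_j\ge2$ for each $\alpha\colon j\to i$ in $\mathcal M$. At each vertex with $m_i\ge2$, add a loop $\varepsilon_i$ with the relation $\varepsilon_i^{m_i}=0$. For each $\alpha\colon j\to i$ in $\mathcal M$, impose one of the relations

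$$
\text{(H)}\quad \varepsilon_i\alpha=\alpha\varepsilon_j,
\qquad\qquad
\text{(E)}\quad \sum_{p=0}^{m_i-1}\varepsilon_i^{\,m_i-1-p}\,\alpha\,\varepsilon_j^{\,p}=0 .
$$

We call the result a **matching algebra**.

**Theorem A.** *For a basic algebra $A$, the following are equivalent.*

1. *$A$ is geometrically irreducible.*
2. *$\operatorname{rep}(A,\mathbf d)$ is irreducible whenever $|\mathbf d|\le(\dim A)^2$.*
3. *$A$ is isomorphic to a matching algebra.*

*In particular, the Bobiński–Schröer conjecture is true.*

Indeed, a matching algebra is glued from the subquivers $\{\varepsilon_i,\alpha,\varepsilon_j\}$ with $\alpha\in\mathcal M$, the remaining loops, and the remaining arrows.

The first half of the proof needs only boundedness. Let $e_1,\dots,e_n$ be the vertex idempotents. Put $A_i=e_iAe_i$ and $m_i=\dim A_i$, and write $M_i=e_iM$ for a module $M$.

**Theorem B.** *Let $A$ be a bounded basic algebra. Its vertices can be numbered so that $e_iAe_j=0$ for $i>j$. Put*

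$$S=\prod_iA_i,\qquad J=\bigoplus_{i<j}e_iAe_j,\qquad B=J/J^2,\qquad B_{ij}=e_iBe_j .$$

*Then:*

1. *Each $A_i$ is self-injective, and each $B_{ij}$ is free over $A_i$ and over $A_j$.*
2. *The natural map from the tensor algebra $T_S(B)$ to $\bigoplus_rJ^r/J^{r+1}$ is an isomorphism.*
3. *$A$ is 1-Iwanaga–Gorenstein: it has injective dimension at most one on each side.*

*In particular, an algebra of finite global dimension is either hereditary or has module varieties with arbitrarily many irreducible components.*

This leads to the following class. A **modulated algebra** is a tensor algebra $T=T_S(B)$, where $S=\prod_iA_i$ with $A_i=\Lambda_{m_i}$, and $B=\bigoplus_{i<j}B_{ij}$, with each $A_i$-$A_j$-bimodule $B_{ij}$ free on both sides. Examples are the matching algebras and the algebras of Geiss, Leclerc and Schröer [GLS].

Write $[a]=k[t]/(t^a)$. Let $F$ be the square matrix indexed by the pairs $(i,a)$ with $1\le a<m_i$, whose $((i,a),(j,b))$-entry is the multiplicity of $[a]$ as a direct summand of the $A_i$-module

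$$(B_{ij}\oplus DB_{ji})\otimes_{A_j}[b].$$

Let $\rho(T)$ be the spectral radius of $F$, taken to be $0$ if $F$ is empty.

**Theorem C.** *A modulated algebra $T$ is geometrically irreducible if and only if $\rho(T)\le1$. It is bounded if and only if $\rho(T)<2$.*

**Corollary D.**

1. *Let $A=kQ/I$ have at most one loop at each vertex. Suppose that $Q$ has no shortcuts, or that $I$ is homogeneous for the number of non-loop arrows in a path. Then $A$ is bounded if and only if it is a modulated algebra with $\rho<2$.*
2. *Let $\Gamma$ be a connected acyclic quiver and $m\ge2$. Then $k\Gamma\otimes\Lambda_m$ is bounded if and only if $\Gamma$ is a Dynkin quiver of type $A$, $D$ or $E$.*

### Results used

A $\Lambda_m$-module is **generic** if it has at most one non-free indecomposable summand. We use two known facts.

**(K1)** The generic modules form a dense open orbit in $\operatorname{rep}(\Lambda_m,d)$ [Ge].

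**(K2)** The matching algebras with $\Gamma$ a single arrow and relation (H) or (E) are geometrically irreducible ([B, Theorem 1.1] and [BZ, Theorem 1.2], respectively).

Fact (K2) enters only through the implication (3)⇒(1) of Theorem A. We do not assume the two-vertex classification of [BS2].

## 2. Proof of Theorem B

In this section we assume:

$(*)$ *Either $A$ is bounded, or $\operatorname{rep}(A,\mathbf d)$ is irreducible for all $|\mathbf d|\le(\dim A)^2$.*

We prove the conclusions of Theorem B under this hypothesis. It is inherited by $A^{\mathrm{op}}$, by duality. It is also inherited by
$$A^X=A/(e_l:l\notin X)$$
for any set $X$ of vertices, since the $A^X$-modules are the $A$-modules supported on $X$.

A $p\times p'$ matrix $Z$ over $A$ defines a linear map $M^{p'}\to M^p$ for each module $M$. Its rank $\operatorname{rk}_MZ$ is additive in $M$ and lower semicontinuous.

**Lemma 2.1.** *Let $Z_1,\dots,Z_s$ be matrices over $A$, and let $\ell$ be a linear form with $\sum_j\operatorname{rk}_MZ_j\le\ell(\underline{\dim}\,M)$ for all modules $M$. If $|\mathbf d|\le(\dim A)^2$, then*

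$$\sum_j\ \max_{M\in\operatorname{rep}(A,\mathbf d)}\operatorname{rk}_MZ_j\ \le\ \ell(\mathbf d).$$

*Proof.* On an irreducible variety the ranks attain their maxima simultaneously. This settles the second case of $(*)$.

Now suppose that every module variety has at most $c$ components. Order $\mathbb R^s$ coordinatewise, and put

$$K_h=\bigl\{\tfrac1h(\operatorname{rk}_MZ_j)_j: M\in\operatorname{rep}(A,h\mathbf d)\bigr\},\qquad K=\overline{\textstyle\bigcup_{h\ge1}K_h}.$$

The set $K$ is compact. Taking direct sums shows that $K$ is convex and that $K_h\subseteq K_{hh'}$.

For each $h$ there are $c$ points of $K_{h!}$ such that every point of $K_{h!}$ lies below one of them. Passing to a convergent subsequence, we obtain $p_1,\dots,p_c\in K$ such that every point of $K$ lies below some $p_l$. Discard redundant points, so that the remaining $p_l$ are pairwise incomparable.

Let $x\in K$. For small $\tau>0$, the point $(1-\tau)p_1+\tau x\in K$ lies below no $p_l$ with $l\ne1$. So it lies below $p_1$, which gives $x\le p_1$. Thus $p_1$ dominates all of $K$. The sum of its coordinates is at most $\ell(\mathbf d)$, and the lemma follows. ∎

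**Step 1: ordering the vertices.** Suppose that $\alpha_1\cdots\alpha_r$ is an oriented cycle through $r\ge2$ distinct vertices, where $\alpha_p$ starts at $i_p$. Choose $N$ with $(\alpha_1\cdots\alpha_r)^N=0$. The nullity of a composite is at most the sum of the nullities, so every module satisfies

$$\dim M_{i_r}\le N\sum_p(\dim M_{i_p}-\operatorname{rk}_M\alpha_p).$$

Let $\mathbf d$ be $1$ on the cycle and $0$ elsewhere. Each $\alpha_p$ has rank one on some module of dimension vector $\mathbf d$, namely one on which all other arrows vanish. Lemma 2.1 gives $1\le0$, a contradiction.

So we can number the vertices so that there are no paths from $j$ to $i$ when $i>j$. Then $A=S\oplus J$, the ideal $J$ is nilpotent, and $A_i=A^{\{i\}}$. Every $S$-module is an $A$-module via $S=A/J$.

**Step 2: freeness.** Let $Z$ be a matrix over $A$ with $p$ columns. Choose a matrix $Y$ whose columns generate the right module $\{y\in A^p:Zy=0\}$. Then $\operatorname{rk}_MZ+\operatorname{rk}_MY\le p\dim M$, with equality if $M$ is free. Lemma 2.1 gives

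$$\operatorname{rk}_MZ\le\operatorname{rk}_{A^h}Z\qquad\text{if }\underline{\dim}\,M=\underline{\dim}\,A^h\text{ and }h\le\dim A.\tag{2.1}$$

Apply this to the algebra $A_i$, with $h=1$, $M=DA_i$, and $Z$ a column whose entries span $\operatorname{rad}A_i$. The kernel of $Z$ on a module is its socle. Hence $A_i$ has a simple socle. It therefore embeds in $DA_i$, so $A_i\cong DA_i$ is self-injective.

Let $z$ span the socle of $A_i$, and let $V$ be an $A_i$-module. If $zv_1,\dots,zv_r$ are linearly independent, then $v_1,\dots,v_r$ generate a free submodule of rank $r$. Thus $\operatorname{rk}_Vz\le\dim V/m_i$, with equality exactly when $V$ is free.

Now apply (2.1) to $A$, with $Z=z$ and $h=m_i$. We may take for $M$ an $S$-module with $M_i$ free. It follows that $(e_iA)^{m_i}$ is free over $A_i$, and hence so is $e_iA$. Dually, $Ae_i$ is a free right $A_i$-module.

For $i<j$ we have $B_{ij}=e_iA^{\{i,j\}}e_j$. Applying the above to $A^{\{i,j\}}$ proves part (1).

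**Step 3: multiplication $Ae_i\otimes_{A_i}e_iA\to A$ is injective.** Let $v_1,\dots,v_r$ be a basis of $Ae_i$ over $A_i$. Suppose that $\sum v_sw_s=0$, where the $w_s\in e_iA$ are not all zero. The row $v=(v_s)$ and the column $w=(w_s)$ give a complex
$$M\xrightarrow{\,w\,}M_i^{\,r}\xrightarrow{\,v\,}M$$
for each module $M$. Hence $\operatorname{rk}_Mv+\operatorname{rk}_Mw\le r\dim M_i$.

Let $\mathbf d$ be the coordinatewise maximum of the dimension vectors of $Ae_i$ and $D(e_iA)$. Then $d_i=m_i$ and $|\mathbf d|\le\dim A$. On $Ae_i$, the row $v$ has rank $rm_i$. On $D(e_iA)$, the column $w$ is nonzero, since $(w_s\varphi)(e_i)=\varphi(w_s)$. Adding simple summands brings both modules to dimension vector $\mathbf d$. Lemma 2.1 now gives $rm_i+1\le rm_i$, a contradiction.

Steps 2 and 3 place $A$ among the algebras stratified for all linear orders, whose associated graded algebras were described by Li [L]. We give the remaining arguments directly.

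**Step 4: the associated graded algebra.** Put $T=T_S(B)$. The map in part (2) is surjective, so it suffices to prove $\dim e_iAe_j=\dim e_iTe_j$ for $i\le j$. We use induction on $n$, the cases $n\le2$ being clear.

Passing to $A^X$ does not change $A_i$ or $B_{ij}$ for $i,j\in X$. If $(i,j)\ne(1,n)$, the claim follows by passing to $X=\{i,\dots,j\}$. For the pair $(1,n)$, let $X$ consist of all vertices except $2$. Step 3 gives an exact sequence

$$0\to e_1Ae_2\otimes_{A_2}e_2Ae_n\to e_1Ae_n\to e_1A^Xe_n\to0 .$$

The same sequence exists for $T$, because

$$e_1Te_n=\bigoplus_{1=i_0<\dots<i_r=n}B_{i_0i_1}\otimes_S\cdots\otimes_SB_{i_{r-1}i_r}.$$

By induction and freeness over $A_2$, the outer terms have the same dimensions for $A$ and for $T$. This proves part (2).

**Step 5: the Gorenstein property.** Choose a left $S$-linear section of $J\to B$. By Nakayama's lemma, it induces a surjection $A\otimes_SB\to J$. By Step 4 and freeness,
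$$\dim(A\otimes_SB)=\dim(T\otimes_SB)=\dim J.$$
So $J\cong A\otimes_SB$ is a projective left $A$-module. Hence each summand $A_i$ of $A/J$ has projective dimension at most one.

The left module $DA$ is filtered by the submodules $\bigoplus_{l\le i}e_lDA$. The factors are the free $A_i$-modules $D(Ae_i)$. Therefore $\operatorname{pd}DA\le1$. The same holds for $A^{\mathrm{op}}$, which proves part (3).

Finally, if $\operatorname{pd}M=r<\infty$, then $\operatorname{Ext}^r_A(M,A)\ne0$, so $r\le1$. This completes the proof of Theorem B. ∎

## 3. Proof of Theorem A

The implication (1)⇒(2) is trivial. Each module variety of a matching algebra is a product of an affine space, varieties as in (K1), and varieties as in (K2). This proves (3)⇒(1).

For (2)⇒(3), we begin with a lemma on bimodules.

**Lemma 3.1.** *Let $R=k[x,y]/(x^m,y^{m'})$. Let $C\neq0$ be an $R$-module without free direct summands which is free over both $k[x]/(x^m)$ and $k[y]/(y^{m'})$.*

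1. *$C/yC$ has no free summand over $k[x]/(x^m)$, and $C/xC$ has no free summand over $k[y]/(y^{m'})$. In particular, $m,m'\ge2$.*
2. *Suppose that $C/yC\cong[a]$ and $C/xC\cong[b]$, with $a\in\{1,m-1\}$ and $b\in\{1,m'-1\}$. Then $m=m'$. After replacing $y$ by another generator of the radical of $k[y]/(y^m)$, we have*
$$C\cong R/(x-y)\quad\text{or}\quad C\cong R/(\nu),\qquad\nu=\sum_{p=0}^{m-1}x^{m-1-p}y^p.$$

*Proof.* (1) The ring $R$ is local and self-injective. Its socle element $x^{m-1}y^{m'-1}$ kills $C$, since otherwise $C$ would contain a copy of $R$, which would split off. Multiplication by $y^{m'-1}$ induces an isomorphism $C/yC\cong y^{m'-1}C$. So $x^{m-1}$ kills $C/yC$. The other assertion is symmetric.

(2) The module $C$ is cyclic, say $C=R/L$, and $\dim C=am'=bm$. The fractions $a/m=b/m'$ are in lowest terms. Hence $m=m'$ and $a=b$.

If $a=1$, both $k[x]/(x^m)$ and $k[y]/(y^m)$ map isomorphically onto the ring $R/L$. After changing $y$ we have $x-y\in L$, and then $L=(x-y)$ by dimension.

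If $a=m-1$, then $L$ is free of rank one over both subrings. By the previous case, we may assume $L\cong R/(x-y)$. So $L$ lies in the annihilator of $x-y$, which has dimension $\dim R/(x-y)=m$. This annihilator contains $R\nu$, and $\dim R\nu\ge m$ because $x^{m-1}\nu\ne0$. Hence $L=R\nu$. ∎

For the rest of this section, assume condition (2) of Theorem A. It passes to $A^{\mathrm{op}}$ and to every $A^X$, and Section 2 applies. All dimension vectors below have $|\mathbf d|\le\dim A$. So in each variety considered, finitely many nonempty open subsets have a common point.

### 3.1. The local algebras

We recall an argument from [BS1]. Suppose $m_i\ge2$, and consider $\operatorname{rep}(A_i,m_i-1)$. The cyclic modules form a nonempty open set, as do the modules with simple socle. A module with both properties embeds in $DA_i\cong A_i$, so it is isomorphic to $\operatorname{rad}A_i$. Thus $\operatorname{rad}A_i$ is cyclic, and
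$$A_i=k[\varepsilon_i]/(\varepsilon_i^{m_i}).$$

Since $S$ is a quotient of $A$, fact (K1) gives:

**(G)** *In each $\operatorname{rep}(A,\mathbf d)$, the modules with all $M_i$ generic form a nonempty open set.*

Write $B_{ij}$ as the direct sum of a free $A_i$-$A_j$-bimodule and a bimodule $C_{ij}$ without free summands. Call the pair $(i,j)$ **special** if $C_{ij}\ne0$.

### 3.2. A single special pair

**Lemma 3.2.** *If $(i,j)$ is special, then $C_{ij}$ satisfies the hypotheses of Lemma 3.1(2), with $x=\varepsilon_i$ and $y=\varepsilon_j$.*

*Proof.* Pass to $A^{\{i,j\}}$. Write $B=B_{ij}$, $C=C_{ij}$ and $m=m_i$. A module consists of $M_i$, $M_j$, and an arbitrary $A_i$-linear map $B\otimes_{A_j}M_j\to M_i$.

For $p=1,2$, take $d_j=p$ and $d_i=\dim(B\otimes[p])$. Surjectivity of the structure map is a nonempty open condition. Intersecting with (G), we find that $B\otimes[p]$ is generic. Hence its summand $C/y^pC$ is generic.

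By Lemma 3.1(1), it follows that $C/yC\cong[a]$ with $1\le a<m$. The generic module $C/y^2C$ has dimension $2a$. It is $[2a]$ if $2a\le m$, and $[m]\oplus[2a-m]$ otherwise. In both cases

$$\hom(C\otimes[2],[a])=2a-c,\qquad c=\min(a,m-a),$$

whereas $\hom(C\otimes[1]^2,[a])=2a$.

Now take $d_i=a$ and $d_j=2$. Let $\Sigma$ be the locus where $(M_i,M_j)\cong([a],[2])$, and let $\Sigma'$ be the locus where $(M_i,M_j)\cong([a],[1]^2)$. Each is a vector bundle over a product of two orbits, with fibre $\operatorname{Hom}(B\otimes M_j,M_i)$. The orbit of $[2]$ has dimension $2$, and that of $[1]^2$ is a point. The free part of $B$ contributes equally to both fibres. Therefore
$$\dim\Sigma-\dim\Sigma'=2-c.$$

The set $\Sigma$ is open in an irreducible variety and disjoint from $\Sigma'$. So this difference is positive, and $c=1$. The assertion for $C/xC$ follows by passing to $A^{\mathrm{op}}$. ∎

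### 3.3. Special pairs are not composable

**Lemma 3.3.** *There are no $i<j<l$ such that $(i,j)$ and $(j,l)$ are both special.*

*Proof.* Suppose there are. Pass to $A^{\{i,j,l\}}$ and rename the vertices $1,2,3$. Then $e_1Ae_2=B_{12}$ and $e_2Ae_3=B_{23}$. We make no assumption on the arrows or relations from $3$ to $1$.

Let $\alpha$ and $\beta$ generate the cyclic bimodules $C_{12}$ and $C_{23}$. Put $\varepsilon=\varepsilon_2$ and $m=m_2$. As $A_2$-modules,
$$C_{12}/\varepsilon_1C_{12}\cong[a],\qquad C_{23}/C_{23}\varepsilon_3\cong[b],\qquad1\le a,b<m.$$
On any module with $d_1=d_3=1$, the loops $\varepsilon_1$ and $\varepsilon_3$ vanish, and therefore

$$\alpha\varepsilon^a=0,\qquad\varepsilon^b\beta=0.\tag{3.1}$$

Put $c=\min(a,b)$ and consider the dimension vector $(1,c,1)$. The open condition $\varepsilon^{c-1}\beta\ne0$ is nonempty. Indeed, take the $A^{\{2,3\}}$-module with structure map $B_{23}\otimes_{A_3}k\twoheadrightarrow[b]\twoheadrightarrow[c]$, and add the simple module at $1$. Dually, the open condition $\alpha\varepsilon^{c-1}\ne0$ is nonempty.

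So some module satisfies both conditions. On its $c$-dimensional middle space, $\varepsilon^{c-1}$ has rank one. It follows that
$$\alpha\varepsilon^{c-1}\beta\ne0.\tag{3.2}$$

Adding simple modules at $2$ shows that (3.2) is also a nonempty open condition for the dimension vector $(1,m,1)$. By (G), it holds on some such module $M$ with $M_2\cong[m]$. But (3.1) gives $\beta M_3\subseteq\varepsilon^{m-b}M_2$. Also
$$c-1+m-b\ge a,$$
because $a+b-c=\max(a,b)\le m-1$. Hence $\alpha\varepsilon^{c-1}\beta M_3\subseteq\alpha\varepsilon^aM_2=0$, contradicting (3.2). ∎

### 3.4. Splitting the filtration

The next lemma removes the difficulty caused by shortcuts: a change of generators eliminates all terms of the defining relations that contain two or more non-loop arrows.

**Lemma 3.4.** *$A\cong T_S(B)$.*

*Proof.* By Section 2, $J^r/J^{r+1}$ is the direct sum of the bimodules
$$B_{i_0i_1}\otimes_S\cdots\otimes_SB_{i_{r-1}i_r}.$$
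For $r\ge2$, Lemma 3.3 shows that at least one factor is a free bimodule. The product is then a direct sum of bimodules $U\otimes_kV$, with $U$ a free left $A_{i_0}$-module and $V$ a free right $A_{i_r}$-module. So it is a free $A_{i_0}$-$A_{i_r}$-bimodule.

Consequently $J^2$ is projective over $S\otimes_kS^{\mathrm{op}}$. This algebra is self-injective, so $J^2$ is also injective, and
$$0\to J^2\to J\to B\to0$$
splits as a sequence of $S$-bimodules. A splitting induces an algebra homomorphism $T_S(B)\to A$. It is an isomorphism on associated graded algebras, hence an isomorphism. ∎

### 3.5. End of the proof

Identify $A$ with $T_S(B)$. The structure maps $B_{ij}\otimes M_j\to M_i$ of a module can now be chosen independently.

Suppose that $(i,j)$ and $(i,l)$ are special, with $j\ne l$. Write $C_{ij}\otimes_{A_j}k\cong[a]$ and $C_{il}\otimes_{A_l}k\cong[b]$, where $1\le a,b<m_i$. Take $d_i=a+b$ and $d_j=d_l=1$, with all other coordinates zero. The condition
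$$M_i=C_{ij}M_j+C_{il}M_l$$
is open and nonempty. It forces $M_i\cong[a]\oplus[b]$, which is not generic. This contradicts (G).

Dually, distinct special pairs cannot have the same second vertex. Together with Lemma 3.3, this shows that the special pairs are pairwise disjoint.

We may therefore change the loops as in Lemma 3.1(2), independently for each special pair. Then each $B_{ij}$ is a direct sum of cyclic bimodules, each of which is free or is defined by one relation (H) or (E). Take one arrow $j\to i$ for each summand, and let $\mathcal M$ consist of the arrows belonging to the non-free summands. This presents $T_S(B)$ as a matching algebra and proves Theorem A. ∎

## 4. Proof of Theorem C

Let $T=T_S(B)$ be a modulated algebra.

### 4.1. A quadratic form

In the Euclidean space of vectors in $\mathbb R^m$ with coordinate sum zero, put
$$\omega_a=(\underbrace{1,\dots,1}_{a},0,\dots,0)-\tfrac am(1,\dots,1).$$
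Then $\omega_m=0$, the vectors $\omega_1,\dots,\omega_{m-1}$ form a basis, and
$$\langle\omega_a,\omega_b\rangle=\min(a,b)-ab/m.$$
For a $\Lambda_m$-module $V=\bigoplus_s[a_s]$, put $u(V)=\sum_s\omega_{a_s}$. This vector determines $V$ up to free summands, and

$$\hom(V,W)=\frac{\dim V\dim W}{m}+\langle u(V),u(W)\rangle.\tag{4.1}$$

Let $\mathbb E$ be the orthogonal sum of these spaces for $m=m_1,\dots,m_n$, with basis $(\omega_{i,a})$. Let $P$ be the cone spanned by this basis. The **type** of a $T$-module is
$$\mathbf u(M)=(u(M_i))_i\in P.$$
Every nonnegative integer combination of the basis is the type of some module.

Regard $F$ as an operator on $\mathbb E$. Its blocks satisfy $F_{ij}\,u(W)=u((B_{ij}\oplus DB_{ji})\otimes W)$. Since $A_j$ is a symmetric algebra, $DB_{ij}\cong\operatorname{Hom}_{A_j}(B_{ij},A_j)$. As $B_{ij}$ is free over $A_j$, we get a natural isomorphism

$$\operatorname{Hom}_{A_j}(DB_{ij}\otimes_{A_i}V,W)\cong\operatorname{Hom}_{A_i}(V,B_{ij}\otimes_{A_j}W).\tag{4.2}$$

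By (4.1) and (4.2), $F$ is self-adjoint. So $\rho=\rho(T)$ is its operator norm. Put
$$q(\mathbf u)=|\mathbf u|^2-\tfrac12\langle F\mathbf u,\mathbf u\rangle.$$

The modules of a given type $\mathbf u$ in $\operatorname{rep}(T,\mathbf d)$ form a locally closed *stratum*. A nonempty stratum is a vector bundle over a product of orbits, with fibre $\bigoplus\operatorname{Hom}(B_{ij}\otimes M_j,M_i)$. It is therefore irreducible. The orbit of $M_i$ has dimension $d_i^2-\hom(M_i,M_i)$, so by (4.1) the stratum has dimension

$$g(\mathbf d)-q(\mathbf u),\qquad g(\mathbf d)=\sum_i\Bigl(1-\frac1{m_i}\Bigr)d_i^2+\sum_{i<j}\frac{\dim B_{ij}}{m_im_j}\,d_id_j.\tag{4.3}$$

### 4.2. The threshold ρ ≤ 1

Define $C_{ij}$ and special pairs as in Section 3. Free bimodules contribute nothing to $F$.

Suppose that $T$ is geometrically irreducible. By Section 3, the special pairs are disjoint and carry the bimodules $R/(x-y)$ or $R/(\nu)$. The first acts by $\omega_a\mapsto\omega_a$. The second acts by $\omega_a\mapsto\omega_{m-a}$, as one sees by tensoring
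$$0\to R/(x-y)\to R\to R/(\nu)\to0$$
with $[a]$. Both maps are isometries, so $\rho\le1$.

Conversely, suppose $\rho\le1$, and let $j$ belong to a special pair. Then
$$\sum_i|F_{ij}\,\omega_{j,1}|^2\le|\omega_{j,1}|^2<1.\tag{4.4}$$
If $(i,j)$ is special, then $F_{ij}\omega_{j,1}=u(C_{ij}/C_{ij}\varepsilon_j)$. If $(j,i)$ is special, then $F_{ij}\omega_{j,1}=u(C_{ji}/\varepsilon_jC_{ji})$, because $DC_{ji}\otimes_{A_j}k$ is dual to $\varepsilon_j^{m_j-1}C_{ji}\cong C_{ji}/\varepsilon_jC_{ji}$. By Lemma 3.1(1), these modules are nonzero and have no free summands.

For $1\le a,b<m$ we have $\langle\omega_a,\omega_b\rangle>0$ and $|\omega_a|^2\ge\frac12$. Moreover $|\omega_a|^2\ge1$ unless $a\in\{1,m-1\}$. So (4.4) forces $j$ to belong to only one special pair, and the corresponding module to be $[1]$ or $[m_i-1]$. Thus the special pairs are disjoint and satisfy the hypotheses of Lemma 3.1(2). As in Section 3.5, $T$ is a matching algebra, and so it is geometrically irreducible.

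### 4.3. Essential types

A *family* of modules is a vector bundle over a variety, with an action of the algebra by bundle endomorphisms. A family *through $M$* has a base point whose fibre is identified with $M$. We shrink the base around this point whenever necessary.

Let $N$ be a family of $\Lambda_m$-modules through $V$, and let $E$ be a free module. Every homomorphism $E\to V$ extends to a homomorphism of families $E\to N$, by extending the images of a basis. By duality, every homomorphism $V\to E$ extends to $N\to E$.

Call a $T$-module **interior** if it lies in the interior of its stratum. Equivalently, in every family through it, the type is constant near the base point. Call a type **essential** if it is the type of some interior module. The irreducible components of $\operatorname{rep}(T,\mathbf d)$ are exactly the closures of the strata with nonempty interior.

**Lemma 4.1.** *$T$ is bounded if and only if there are finitely many essential types.*

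*Proof.* The number of essential types bounds the number of components.

For the converse, let $M$ be interior and let $E$ be a projective $S$-module, regarded as a $T$-module. We claim that $M\oplus E$ is interior. Let $N$ be a family through $M\oplus E$. Extend the inclusion and projection to $S$-linear maps $E\to N\to E$. Their composite is invertible near the base point, so $N=N'\oplus E$ as families of $S$-modules. The composite
$$B\otimes_SN'\to B\otimes_SN\to N\to N'$$
makes $N'$ a family of $T$-modules through $M$. Its fibres have the same types as those of $N$, which proves the claim.

If there are infinitely many essential types, then infinitely many are represented by interior modules with the same residues $(d_i\bmod m_i)_i$. By the claim, any finite number of these types are represented by interior modules of one common dimension vector. They give distinct components. ∎

**If $\rho\ge2$, then $T$ is not bounded.** The matrix $F$ is nonnegative. By the Perron–Frobenius theorem, there is $0\ne\mathbf v\in P$ with $F\mathbf v=\rho\mathbf v$.

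If $\rho=2$, we can choose $\mathbf v$ integral. Then $q\ge0$ everywhere and $q(r\mathbf v)=0$ for all $r\ge1$. By (4.3), every nonempty stratum of type $r\mathbf v$ has maximal dimension in its variety. So all these types are essential.

If $\rho>2$, then $q(\mathbf v)<0$. By rational approximation and scaling, $q$ is unbounded below on the set of types. In each module variety, a stratum minimizing $q$ has maximal dimension, so its type is essential. Hence $q$ is unbounded below on essential types.

In both cases Lemma 4.1 applies.

### 4.4. Reflections

For $\rho<2$ we adapt the reflection functors and the Coxeter argument of Bernstein, Gelfand and Ponomarev [BGP], applying them to types instead of dimension vectors.

Define $s_i\colon\mathbb E\to\mathbb E$ by replacing the component $u_i$ with $(F\mathbf u)_i-u_i$ and keeping the other components. Since $F_{ii}=0$, this map preserves $q$.

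Let $i$ be a sink, meaning that $B_{ji}=0$ for all $j$. Define $B'$ by $B'_{ji}=DB_{ij}$ and $B'_{ij}=0$ for all $j$, leaving the other summands unchanged. Up to renumbering, $T'=T_S(B')$ is a modulated algebra. It has the same operator $F$.

Below, $O(1)$ denotes a vector whose norm is bounded in terms of the algebra alone.

**Lemma 4.2.** *For every essential type $\mathbf u$ of $T$, there is an essential type of $T'$ of the form $s_i\mathbf u+O(1)$.*

*Proof.* Put $m=m_i$. For a module $N$ over $T$ or $T'$, put $X(N)=\bigoplus_{j\ne i}B_{ij}\otimes_{A_j}N_j$. For $T$, the structure maps involving $i$ amount to one $A_i$-linear map $\phi_N\colon X(N)\to N_i$. For $T'$, by (4.2), they amount to one $A_i$-linear map $N_i\to X(N)$.

*Choice of a module.* For a $T$-module $N$ and a surjection $\pi\colon E\to N_i$ from a free $A_i$-module, put
$$K(N,\pi)=\ker\bigl((\phi_N,\pi)\colon X(N)\oplus E\to N_i\bigr).$$
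The vector $\kappa(N)=u(K(N,\pi))$ does not depend on $\pi$. Indeed, for another surjection $\pi'\colon E'\to N_i$, we have
$$K(N,\pi)\oplus E'\cong K(N,(\pi,\pi'))\cong K(N,\pi')\oplus E.$$
With the canonical choice $E=A_i\otimes_kN_i$, the kernels form a family over each module variety. So $\kappa$ is a constructible function.

Since $\mathbf u$ is essential, some $\operatorname{rep}(T,\mathbf d)$ has a nonempty open subset $U$, closed under isomorphism, on which the type is $\mathbf u$ and $\kappa$ is constant. Fix the corresponding $A_j$-modules $M_j$, and write
$$X(M)=Z\oplus Y,\qquad M_i=Z\oplus W,$$
where $Y$ and $W$ have no common indecomposable summand. In the affine space of structure maps, lying in $U$ is a nonempty open condition. So is invertibility of the component $Z\to Z$ of $\phi_M$. Choose $M$ satisfying both. After changing the two decompositions, we have $\phi_M=\mathrm{id}_Z\oplus\psi$ with $\psi\colon Y\to W$.

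*The non-free part of $W$ is small.* Suppose that $[a]^2$ is a summand of $W$ for some $a<m$. There is an exact sequence
$$0\to[a]\to[a-1]\oplus[a+1]\to[a]\to0.$$
Scaling its cocycle gives a family $(W^{(s)})_{s\in k}$ with $W^{(0)}=W$, in which $[a]^2$ is replaced by $[a-1]\oplus[a+1]$ for $s\ne0$. For $b\ne a$ we have
$$2\min(a,b)=\min(a-1,b)+\min(a+1,b).$$
Since $[a]$ is not a summand of $Y$, the number $\hom(Y,W^{(s)})$ is constant. These Hom spaces therefore form a vector bundle, and $\psi$ extends to a section of it. Because $i$ is a sink, this gives a family of $T$-modules through $M$. Its type is not constant near $s=0$, a contradiction.

So $W=W_0\oplus W_1$, with $W_1$ free and $\dim W_0\le m^2$.

*The reflected module.* Let $\pi\colon E\to M_i$ be the direct sum of free covers $E_Z\to Z$ and $E_0\to W_0$ and the identity of $W_1$. Then
$$K:=K(M,\pi)\cong E_Z\oplus\ker(Y\oplus E_0\to W_0).$$
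The last kernel has codimension at most $m^2$ in $Y\oplus E_0$. The vector $u(V)$ is a linear function of the ranks of $1,t,\dots,t^{m-1}$ on $V$. Passing to a submodule changes each of these ranks by at most the codimension. Therefore

$$u(K)=u(Y)+O(1)=u(X(M))-u(M_i)+O(1)=(F\mathbf u)_i-u_i+O(1).$$

Define a $T'$-module $M'$ by replacing $M_i$ with $K$ and using the projection $K\to X(M)$ as structure map. Its type is $s_i\mathbf u+O(1)$.

*The module $M'$ is interior.* Let $N'$ be a family through $M'$. Extend the projection $K\to E$ to $N'_i\to E$. The map $N'_i\to X(N')\oplus E$ is injective at the base point, so nearby it is the inclusion of a subbundle. Let $N_i$ be its cokernel, and put $N_j=N'_j$ for $j\ne i$. This defines a family $N$ of $T$-modules through $M$.

Near the base point, $E\to N_i$ is surjective and the fibres of $N$ are isomorphic to modules in $U$. There we have $u(N'_j)=u_j$ for $j\ne i$, and $u(N'_i)=\kappa(N)=\kappa(M)$. So the type of $N'$ is constant near the base point. ∎

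**If $\rho<2$, then $T$ is bounded.** In this case $q$ is positive definite.

We can reflect successively at $1,2,\dots,n$, since each vertex is a sink when its turn comes. Each $B_{ij}$ is dualized twice, so we return to $T$. Put $\Phi=s_n\cdots s_1$. By Lemma 4.2, for every essential type $\mathbf u$ there is an essential type $\Phi\mathbf u+O(1)$.

Suppose that there are infinitely many essential types. They lie in a lattice. So there is a sequence of them with
$$|\mathbf u^{(p)}|\to\infty,\qquad\mathbf u^{(p)}/|\mathbf u^{(p)}|\to\mathbf v\ne0.$$
For fixed $r\ge0$, the vectors $\Phi^r\mathbf u^{(p)}$ stay within bounded distance of the cone $P$. Hence $\Phi^r\mathbf v\in P$ for all $r\ge0$.

Let $h$ be the sum of the coordinates in the basis $(\omega_{i,a})$. On the compact set $\{\mathbf w\in P:q(\mathbf w)=q(\mathbf v)\}$ we have $h\ge\delta$ for some $\delta>0$. Since $\Phi$ preserves $q$,

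$$h\Bigl(\sum_{r=0}^{N-1}\Phi^r\mathbf v\Bigr)\ge N\delta\qquad\text{for all }N.\tag{4.5}$$

On the other hand, $1-\Phi$ is invertible. Indeed, each $s_i$ changes only the $i$-th component. So $\Phi\mathbf w=\mathbf w$ implies $s_i\mathbf w=\mathbf w$ for all $i$. Then $F\mathbf w=2\mathbf w$, and so $\mathbf w=0$. Consequently
$$\sum_{r=0}^{N-1}\Phi^r\mathbf v=(1-\Phi)^{-1}(\mathbf v-\Phi^N\mathbf v)$$
is bounded independently of $N$, contradicting (4.5).

There are thus finitely many essential types, and Lemma 4.1 completes the proof of Theorem C. ∎

### 4.5. Proof of Corollary D

(1) Suppose that $A$ is bounded. Theorem B applies, and the assumption on loops gives $A_i\cong\Lambda_{m_i}$.

If there are no shortcuts, then for each pair $(i,j)$ at least one of $B_{ij}$ and $e_iJ^2e_j$ is zero. If $I$ is homogeneous, then the degree-one part of $A$ is a bimodule complement to $J^2$ in $J$. In either case $J\to B$ has a bimodule section, so $A\cong T_S(B)$ by Theorem B(2). Both implications now follow from Theorem C.

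(2) The algebra $k\Gamma\otimes\Lambda_m$ is modulated, with one copy of the bimodule $\Lambda_m$ for each arrow. So $F$ is the adjacency matrix of the underlying graph of $\Gamma$, tensored with the identity matrix of size $m-1$. Its spectral radius is less than $2$ exactly when the Tits form of $\Gamma$ is positive definite, that is, when $\Gamma$ is Dynkin. ∎
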